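\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Finite total curvature and uniqueness of acausal stationary surfaces in the 4-dimensional Lorentz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
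\end{center}

The theorems of Collin, Schoen and L\'opez--Ros govern properly embedded minimal surfaces in $\R^3$ with finite topology and more than one end. All three fail for embedded spacelike stationary surfaces in the Lorentz space $\R^4_1$. We prove that all three hold for uniformly acausal surfaces, that is, surfaces whose chords stay away from the light cone. In $\R^3$ this condition is just embeddedness. A properly embedded, uniformly acausal stationary surface with finite topology and at least two ends has finite total curvature, and it is a Euclidean catenoid if it has genus zero or exactly two ends. The proof of the first statement uses stable marginally trapped surfaces as barriers, and it also gives a new proof of Collin's theorem. Explicit deformations of Costa's torus show that the class contains surfaces lying in no hyperplane.

\medskip
{\bf MSC(2020): 53A10, 53C42, 53C50}

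\tableofcontents

\section{Introduction}

A spacelike surface in the Lorentz space $\R^4_1$ is called \emph{stationary} if its mean curvature vector vanishes. Minimal surfaces in $\R^3$ are examples, and one would like to know how much of their global theory belongs to the larger class. For embedded surfaces with more than one end, that theory rests on three results.

\medskip\noindent
{\bf Theorem} (Collin \cite{Collin}): A properly embedded minimal surface in $\R^3$ with finite topology and at least two ends has finite total curvature.

\medskip\noindent
{\bf Theorem} (Schoen \cite{Schoen}): A complete connected minimal surface in $\R^3$ with finite total curvature and exactly two ends, both embedded, is a catenoid.

\medskip\noindent
{\bf Theorem} (L\'opez and Ros \cite{LR}): A complete embedded minimal surface in $\R^3$ with finite total curvature and genus zero is a plane or a catenoid.

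\medskip
Liu, Ma, Wang and Wang \cite{LMWW} developed the global theory of stationary surfaces in $\R^4_1$ and found embedded counterexamples to the last two statements. They asked whether any uniqueness theorem can be proved under an embeddedness assumption. They also asked whether Collin's theorem extends \cite[Problem 2]{LMWW}, and suspected that it does.

This paper answers both questions. For merely embedded surfaces Collin's theorem is false as well (Example~\ref{exa-counter}). Embeddedness in $\R^3$ acts through the maximum principle, whereas in $\R^4_1$ two sheets can pass each other in the time direction without touching. We show that the classical theory returns once this is ruled out. Write the points of $\R^4_1$ as $X=(x,t)$ with $x\in\R^3$ and $\langle X,X\rangle=|x|^2-t^2$.

\begin{definition}
A subset $\Sigma\subset\R^4_1$ is \emph{uniformly acausal} if there is $\lambda<1$ such that
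\[
|t(p)-t(q)|\le\lambda\,|x(p)-x(q)|\qquad\text{for all } p,q\in\Sigma .
\]
\end{definition}

Equivalently, every limit of directions of chords is spacelike, so the notion is Lorentz invariant. Every embedded surface in $\R^3$ has this property. No smallness of $\lambda$ is assumed below.

\begin{theorem}\label{thm-A}
Let $\Sigma\subset\R^4_1$ be a connected, properly embedded, uniformly acausal stationary surface with more than one end. Then every annular end of $\Sigma$ has finite total curvature. After a Lorentz transformation, all annular ends are graphs over exterior domains of the $(x_1,x_2)$-plane with at most logarithmic growth.

In particular, if $\Sigma$ has finite topology, with genus $g$ and $r\ge2$ ends, then its Weierstrass data are meromorphic on a compact Riemann surface and
\[
\int_\Sigma K\,dA=-4\pi(g+r-1).
\]
\end{theorem}

\begin{theorem}\label{thm-B}
Let $\Sigma$ be as in Theorem~\ref{thm-A} and of finite topology. If $\Sigma$ has genus zero or exactly two ends, then it is a catenoid in a spacelike hyperplane.
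\end{theorem}

In general such a surface need not lie in a hyperplane. Example~\ref{exa-costa} gives uniformly acausal tori with three ends which span $\R^4_1$.

The known proofs of Collin's theorem use area minimizing surfaces as barriers. Stationary surfaces do not minimize area, so these barriers are not available. In Section~2 we place $\Sigma$ in a spacelike hypersurface, over whose curvature we have no control. In Section~3 we separate disjoint stationary surfaces inside this hypersurface by stable marginally trapped surfaces. One null Gauss map of such a surface is conformal, and this yields an estimate depending on $\lambda$ alone.

The main step is Theorem~\ref{thm-contact} in Section~4. If a stationary surface touches an almost flat graph from one side at two points, then these points are joined on the surface at the scale of their distance. In Section~5 we use this to build a ``lowest sheet'' of an annular end. A degree argument shows that this sheet is the whole end, and Theorem~\ref{thm-A} follows without any appeal to the Euclidean case. Section~6 proves Theorem~\ref{thm-B} by forcing $\Sigma$ into a hyperplane, where the theorems of Schoen and L\'opez--Ros apply. Section~7 contains the examples. We do not treat surfaces with one end; this and other questions are stated in Section~8.

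\medskip
We close the introduction with related work. After \cite{LMWW}, algebraic stationary surfaces of total curvature $-4\pi$ were classified in \cite{MW}, and the value distribution of the Gauss maps and complete graphs were studied in \cite{OCY}. To our knowledge, no version of Theorem~\ref{thm-A} or \ref{thm-B} was known outside $\R^3$.

In $\R^3$, Collin's proof completed work of Hoffman and Meeks \cite{HM89} and of Meeks and Rosenberg \cite{MR93}. Colding and Minicozzi gave another proof \cite{CM01}, based on their one-sided curvature estimate \cite{CM04}. From these papers we take the ideas of placing stable surfaces between ends and between sheets, and of counting tangencies with a family of barriers. The existence theory for marginally trapped surfaces is due to Andersson and Metzger \cite{AM} and to Eichmair \cite{Ei}, following Schoen and Yau \cite{SY}. The conformality of their null Gauss map is known (see \cite{AGM}), and complete stable ones in asymptotically flat spaces are studied in \cite{Ca}. Section~6 uses the deformation of \cite{LR} and a Lorentzian version of the maximum principle at infinity of Langevin and Rosenberg \cite{LaR}.

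\section{Null coordinates and slices}

We use the coordinates
\[
w=x_1+ix_2,\qquad a=x_3+t,\qquad b=x_3-t,\qquad\text{so that}\quad \langle X,X\rangle=|w|^2+ab .
\]
The coordinates of a stationary surface are harmonic. Locally $w=F+\overline G$, $a=\re A$ and $b=\re B$ with holomorphic $F,G,A,B$. The conformality condition and the induced metric are
\begin{equation}\label{eq-W}
4F'G'+A'B'=0,\qquad ds^2=\Big(|F'|^2+|G'|^2+\tfrac12\re\big(A'\overline{B'}\big)\Big)|dz|^2 .
\end{equation}
Where $A'\ne0$, the Gauss maps $\phi=F'/A'$ and $\psi=G'/A'$ give $ds=|\phi-\bar\psi|\,|dA|$. Up to normalization this is the Weierstrass representation of \cite{LMWW}.

For a unit vector $n\in S^2$, let
\[
b_n=\langle X,(n,1)\rangle=n\cdot x-t,
\]
and let $w_n$ be the orthogonal projection of $x$ to $n^\perp\cong\C$. Thus $(w,b)=(w_\e,b_\e)$ for $\e=(0,0,1)$. After a rotation, any statement about $(w,b)$ applies to $(w_n,b_n)$.

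A \emph{slice} is a smooth entire graph $N=\{t=u(x)\}$ with $|\nabla u|\le\lambda<1$.

\begin{lemma}
A properly embedded, uniformly acausal surface $\Sigma$ lies in a slice, with a slightly larger $\lambda$.
\end{lemma}
\begin{proof}
The projection $\Sigma'=x(\Sigma)$ is properly embedded in $\R^3$, and $t$ is a smooth $\lambda$-Lipschitz function on it. Let $u_0$ be a $\lambda$-Lipschitz extension to $\R^3$. Let $u_1$ be the extension which is constant along normals, on a tubular neighborhood so thin that $|\nabla u_1|\le\lambda+\eps$. Then $|u_0-u_1|\le d$, where $d$ is the distance to $\Sigma'$. Take a logarithmic cutoff $\eta$ supported in this neighborhood, with $\eta=1$ near $\Sigma'$ and $d|\nabla\eta|\le\eps$. The function $\eta u_1+(1-\eta)u_0$ is $(\lambda+2\eps)$-Lipschitz and smooth near $\Sigma'$. Now mollify it away from $\Sigma'$.
\end{proof}

\noindent\textbf{Convention:} On a slice $N$ we put $|p-q|=|x(p)-x(q)|$, and $\B_r(p)\subset N$ is the corresponding ball. The letters $C,c$ denote positive constants depending only on $\lambda$. On $N$ the induced metric, $|dx|^2$ and $|dw_n|^2+db_n^2$ are comparable, and $(w_n,b_n)$ is a global bi-Lipschitz chart. ``Above'' and ``below'' refer to the last coordinate of such a chart. The operators $\nabla$ and $\Delta$ on a surface are those of the induced metric.

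\medskip
We need two forms of the maximum principle. The first uses the classical hyperboloid barrier.

\begin{lemma}\label{lem-cone}
There are $\eps_0,\rho_0>0$, depending only on $\lambda$, with the following property. Let $V\subset N$ be a stationary surface which is properly embedded in $\B_{\rho_0r}(q)$ and meets $\B_r(q)$. If $|b-b(q)|\le\eps_0|w-w(q)|$ on $V$, then $q\in V$.
\end{lemma}
\begin{proof}
Put $q=0$. For $\eps_0\le\frac12$ the function $\Lambda=|w|^2-b^2/\eps_0$ is comparable to $|x|^2$ on $V$. So it attains its minimum on $V$ if $\rho_0$ is large. If $q\notin V$, then $w\ne0$ at the minimum point, and $\nabla\Lambda=0$ gives $\big|\nabla|w|\big|\le|\nabla b|$ there. Some unit tangent vector is annihilated by $d\arg w$, so $\big|\nabla|w|\big|^2+|\nabla b|^2\ge c$. Hence $|\nabla b|^2\ge c/2$, and $\Delta\Lambda\le C-c/\eps_0$. This is negative for small $\eps_0$, a contradiction.
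\end{proof}

\begin{lemma}\label{lem-strong}
Let $U\subset\C$ be a domain, and let $V_j$ be stationary surfaces in slices with the same $\lambda$, viewed in the chart $(w,b)$. Assume that each compact subset of $U\times\R$ meets $V_j$, for large $j$, in a compact set without boundary points of $V_j$. Suppose that the $V_j$ converge in $U\times\R$, as closed sets, to $V_\infty\subset\{b\ge0\}$. If $V_\infty$ meets $U\times\{0\}$, then it contains $U\times\{0\}$.
\end{lemma}
\begin{proof}
Otherwise there is a closed disc $\{|w-w_1|\le s\}\subset U$ which meets the set $\{w:(w,0)\in V_\infty\}$ in a single point $w_2$, lying on its boundary. Put $\Phi=|w-w_1|^{-1}-s^{-1}$, and fix a small ball $D$ centered at $(w_2,0)$. For small $\tau>0$, the function $b-\tau\Phi(w)$ is positive on $V_\infty\cap\partial D$ and vanishes at the center. So for large $j$ it has a local minimum on $V_j\cap D$.

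At this point $db=O(\tau)|dw|$, hence $ds^2=|dw|^2+da\,db=(1+O(\tau))|dw|^2$. Since $w$ is harmonic, $\Delta(\Phi\circ w)=|w-w_1|^{-3}+O(\tau)>0$ there. Thus $\Delta(b-\tau\Phi)<0$ at a local minimum, which is impossible.
\end{proof}

We also use the following classical fact of Huber and Osserman \cite[\S9]{Os}.

\begin{lemma}\label{lem-oss}
Let $\omega$ be a holomorphic $1$-form without zeros on a half-open annulus, and suppose that the metric $|\omega|$ is complete. Then the end is conformally a punctured disc, and $\omega$ has a pole at the puncture.
\end{lemma}

\section{Stable marginally trapped surfaces}

Let $S$ be a surface in a slice $N$, with unit normal $\nu$ in $N$. The sum of $\nu$ and the future unit normal of $N$ is a positive multiple of $\ell=(n,1)$ for a map $n:S\to S^2$, the \emph{null Gauss map}. At $p\in S$ the form $db_{n(p)}$ vanishes on $T_pS$ and is positive on $\nu$.

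The surface is \emph{marginally outer trapped} (a MOTS) if the symmetric form $\chi=\langle d\ell,dX\rangle$ is trace-free. Equivalently,
\[
\theta:=H+\tr_Sk=0,
\]
where $H=\operatorname{div}_S\nu$ and $k$ is the second fundamental form of $N$. A stationary surface is a MOTS for both choices of $\nu$. We call a MOTS \emph{weakly stable} if
\begin{equation}\label{eq-stable}
\int_S|\nabla\eta|^2+K\eta^2\ge0\qquad\text{for all compactly supported Lipschitz }\eta .
\end{equation}

\subsection{Separating two stationary surfaces}

The equation $\theta=0$ makes sense on any Riemannian $3$-manifold with a symmetric $2$-tensor $k$. We quote the following result of \cite{AM,Ei}; see \cite[\S3]{AEM} for a joint account.

\begin{theorem}\label{thm-exist}
Let $(M,g,k)$ be compact and connected, with $\partial M$ the disjoint union of nonempty closed surfaces $\partial^-M$ and $\partial^+M$. Suppose that $\theta<0$ on $\partial^-M$ for the inward normal and $\theta>0$ on $\partial^+M$ for the outward normal. Then the interior of $M$ contains a closed embedded stable MOTS which bounds a region together with $\partial^-M$, with normal pointing out of this region.
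\end{theorem}

In the construction of \cite{Ei}, one solves the regularized Jang equation
\begin{equation}\label{eq-jang}
\operatorname{div}\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}-\tr_fk=\tau f
\end{equation}
in the interior of $M$, where $\tr_fk$ is the trace of $k$ on the graph of $f$. Along a sequence $\tau\to0$ the solutions $f_\tau$ converge almost everywhere in $[-\infty,\infty]$. The MOTS is a union of boundary components of the set $M_+$ where the limit is $+\infty$.

By Galloway and Schoen \cite{GS}, a stable MOTS satisfies \eqref{eq-stable} for all $\eta$ supported where the dominant energy condition holds. This includes any region where $(g,k)$ is the data of a slice of $\R^4_1$.

\begin{proposition}\label{prop-sep}
Let $\Omega\subset N$ be bounded and open. Let $V_0,V_1\subset N$ be disjoint stationary surfaces, properly embedded in a neighborhood of $\overline\Omega$. Then there is an open set $T\subset\Omega$ with
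\[
V_0\cap\Omega\subset T,\qquad V_1\cap\Omega\cap\overline T=\emptyset,
\]
such that $S=\partial T\cap\Omega$ is a smooth weakly stable MOTS for the normal pointing out of $T$. If $\B_{2r}(q)\subset\Omega$, then the area of $S\cap\B_r(q)$ is bounded in terms of $r$ and the geometry of $N,V_0,V_1$ in $\B_{2r}(q)$ alone.
\end{proposition}
\begin{proof}
Choose a compact smooth domain $\Omega'$ in the given neighborhood, with $\overline\Omega$ in its interior and with boundary transverse to $V_0\cup V_1$. Every component of $V_i\cap\Omega'$ reaches $\partial\Omega'$, since the coordinates are harmonic. Double $\Omega'$ across its boundary, and extend $(g,k)$ smoothly to the double from a neighborhood of $\overline\Omega$. Cut the double open along the doubles of $V_0$ and $V_1$. This gives a compact manifold $M$, whose boundary consists of a part $\partial^-M$ coming from $V_0$ and a part $\partial^+M$ coming from $V_1$.

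Near $\overline\Omega$ we have $\theta=0$ on $\partial M$. Add to $k$ a tensor $\varphi g$, with $\varphi=0$ over $\Omega$, so that $\theta\le0$ on $\partial^-M$, $\theta\ge0$ on $\partial^+M$, and $\theta\not\equiv0$ on each boundary component. A short-time flow with normal speed $-\theta$ moves the boundary slightly into $M$ and makes both inequalities strict \cite[\S5]{AM}.

Apply Theorem~\ref{thm-exist} in each component of $M$ which has boundary of both kinds. Let $T$ be the part over $\Omega$ of the union of the resulting regions, the components having only boundary of the first kind, the collar swept out by $\partial^-M$, and $V_0$. This has all the required properties except possibly the area bound.

For the latter, take a cutoff $\eta$ supported in $\B_{2r}(q)$ and equal to $1$ on $\B_r(q)$. For $s>0$ put $\zeta=\min\{(f_\tau-s)_+,1\}$. Multiply \eqref{eq-jang} by $\eta\zeta$ and integrate by parts. Since $\tau f_\tau\zeta\ge0$, and the vector field in \eqref{eq-jang} has length at most $1$, we get
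\[
\int_M\eta|\nabla\zeta|\le\int_M\big(\eta+|\nabla\eta|+3\eta|k|\big)+\int_{\partial M}\eta .
\]
Let $\tau\to0$ and then $s\to\infty$. Then $\zeta$ converges almost everywhere to the indicator function of $M_+$. By lower semicontinuity, the right side bounds the perimeter of $M_+$ in $\B_r(q)$.
\end{proof}

\subsection{An estimate for the null Gauss map}

The next estimate does not involve the curvature of $N$.

\begin{proposition}\label{prop-flat}
Let $S$ be a connected weakly stable MOTS in a slice. Then $n$ is holomorphic for a suitable orientation, and
\begin{equation}\label{eq-energy}
\int_S|dn|^2\eta^2\le C\int_S|\nabla\eta|^2
\end{equation}
for all compactly supported Lipschitz $\eta$. If the intrinsic ball $D_\rho(p)$ is relatively compact in $S$ and $L\ge4$, then
\begin{equation}\label{eq-osc}
|n-n(p)|\le C(\log L)^{-1/2}\qquad\text{on }D_{\rho/L}(p).
\end{equation}
\end{proposition}
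\begin{proof}
Let $e_1,e_2$ be an oriented orthonormal tangent frame. Put $t_i=dt(e_i)$ and $\epsilon_i=e_i-t_i\ell$. Then $\epsilon_1,\epsilon_2$ is an orthonormal basis of $n^\perp\subset\R^3$. In these bases the matrix of $dn$ is $\chi$, which is symmetric and trace-free. So $n$ is holomorphic for a suitable orientation, and $\det\chi=-\frac12|dn|^2$. Moreover
\[
\langle de_1,e_2\rangle=\langle d\epsilon_1,\epsilon_2\rangle+\xi,\qquad
\xi=t_1\langle dn,\epsilon_2\rangle-t_2\langle dn,\epsilon_1\rangle .
\]
The form $\xi$ is globally defined and $|\xi|\le C|dn|$. Taking exterior derivatives gives
\[
K\,dA=-\tfrac12|dn|^2dA-d\xi .
\]
Insert this into \eqref{eq-stable} and integrate by parts. The Cauchy--Schwarz inequality gives \eqref{eq-energy}.

Let $d$ be the intrinsic distance from $p$. For $s\le\rho$, the function $\eta=(1-d/s)_+$ satisfies
\[
\int K\eta^2\le2\pi-2s^{-2}\operatorname{Area}(D_s).
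\]
This is the inequality behind Pogorelov's argument; see \cite[\S2]{BC} for arbitrary topology. So \eqref{eq-stable} gives $\operatorname{Area}(D_s)\le2\pi s^2$. A logarithmic cutoff in \eqref{eq-energy} now yields
\[
\int_{D_{2\rho/L}}|dn|^2\le\eps^2:=C/\log L .
\]
By the coarea formula, $n(\partial D_s)$ has length at most $C\eps$ for some $s\in(\rho/L,2\rho/L)$.

If $n$ is not constant, then $U=n(D_s)$ is a connected open set of area at most $\eps^2$, and $\partial U\subset n(\partial D_s)$. Let $\delta$ be the supremum of the distances from $n(p)$ to points of $U$. Every circle about $n(p)$ of radius less than $\delta$ meets $U$, and it lies in $U$ unless it meets $\partial U$. The exceptional radii have measure at most $C\eps$. Hence $c(\delta-C\eps)_+^2\le\eps^2$, which proves \eqref{eq-osc}.
\end{proof}

On $S$ we have $db_m=(m-n)\cdot dx$ for every fixed $m\in S^2$. So \eqref{eq-osc} has the following consequence.

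\begin{corollary}\label{cor-sheet}
Let $S$ be a weakly stable MOTS, properly embedded in $\B_{Lr}(q)$, with $q\in S$ and $L$ large. Put $m=n(q)$. Then $S$ contains a graph $b_m=h(w_m)$ through $q$ over the disc of radius $c\sqrt L\,r$ about $w_m(q)$, with $|\nabla h|\le C(\log L)^{-1/2}$. The normal $\nu$ points to its upper side.
\end{corollary}

We call this graph the \emph{sheet} through $q$.

\section{Contact points}

The following theorem needs no assumption on the topology of the surface.

\begin{theorem}\label{thm-contact}
For every $\lambda<1$ there is $L>1$ with the following property. Let $p_0,p_1$ be points of a slice, with $r=|p_0-p_1|>0$. Let $V$ be a stationary surface in the slice, properly embedded in $\B_{Lr}(p_0)$ and containing $p_0,p_1$. Suppose that
\[
b\ge\Psi(w)\quad\text{on }V,\qquad\text{with equality at }p_0\text{ and }p_1,
\]
for a function $\Psi:\C\to\R$ with Lipschitz constant $1/L$. Then $p_0$ and $p_1$ lie in the same component of $V$.
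\end{theorem}
\begin{proof}
Suppose there is a sequence of counterexamples with $L\to\infty$. We omit the index of the sequence and normalize $p_0=0$ and $r=1$. Let $V_i$ be the component containing $p_i$.

{\bf Step 1: two separating sheets.} Apply Proposition~\ref{prop-sep} in $\B_{L/2}(0)$. Join $p_0$ to $p_1$ by a path in $\B_2(0)$ transverse to $S$. The path starts in $T$ and ends outside it, so its intersection number with $S$ is $1$.

By Corollary~\ref{cor-sheet}, each intersection point lies on a sheet whose radius tends to infinity and whose slope tends to zero. Two intersection points on one sheet are at bounded intrinsic distance, and a sheet contains an intrinsic ball of large radius. So the sheets partition the intersection points. Hence some sheet $\Gamma$ has intersection number $1$ with the path. That is, $p_0$ is below $\Gamma$ and $p_1$ is above it.

Exchanging the roles of $V_0$ and $V_1$, we get a second sheet $\Gamma'$ with $p_1$ below it and $p_0$ above it. Both sheets are disjoint from $V_0\cup V_1$.

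Let $W_i$ be the component of $V_i\cap\B_\rho(0)$ containing $p_i$. Here $\rho=c\sqrt L$, with $c$ so small that the ball lies over the discs of both sheets. Then $W_0$ is below $\Gamma$ and above $\Gamma'$, and $W_1$ is above $\Gamma$ and below $\Gamma'$.

{\bf Step 2: the directions of the sheets.} Pass to a subsequence so that the slices converge to a Lipschitz graph $N_\infty$, the sets $W_i$ converge, and the directions of $\Gamma$ and $\Gamma'$ converge to $m,m'\in S^2$. For large $L$, the central part of $\Gamma$ is then a graph $b_m=h(w_m)$ with slope tending to zero and with the same upper side. Likewise $\Gamma'$ is a graph $b_{m'}=h'(w_{m'})$. We decrease $c$ if necessary.

Since $\Psi\to0$ locally uniformly, Lemma~\ref{lem-strong} shows that the limits of $W_0$ and of $W_1$ both contain
\[
P=N_\infty\cap\{b=0\}.
\]
These limits lie on opposite sides of a level set of $b_m$. So $b_m$ is constant on $P$, and so is $b_{m'}$. If $m\ne\e$, then $P$ lies in a spacelike plane with null normals $(\e,1)$ and $(m,1)$. Being a graph over the whole $w$-plane, $P$ equals this plane. A spacelike plane has only two null normal directions. Therefore
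\[
m=\e,\qquad\text{or}\qquad m'=\e,\qquad\text{or}\qquad m=m'.
\]

{\bf Step 3: the contradiction.} Suppose $m=\e$. On $W_0$ we have $\Psi(w)\le b<h(w)$. Thus $\Psi<h$ at $w(p_0)$. At $w(p_1)$ we have $h<b(p_1)=\Psi$. So the two graphs cross at a point $q$ at bounded distance from $0$. Both have slope tending to zero, so $|b-b(q)|\le\eps_0|w-w(q)|$ on $W_0$ for large $L$. But $q\notin W_0$, because $q\in\Gamma$. This contradicts Lemma~\ref{lem-cone}.

The case $m'=\e$ is the same, with $W_1$ and $\Gamma'$.

Finally suppose $m=m'$. On $W_0$ we have $h'(w_m)<b_m<h(w_m)$, while $h<h'$ at $w_m(p_1)$. Again the two graphs cross, and Lemma~\ref{lem-cone} in the chart $(w_m,b_m)$ gives a contradiction.
\end{proof}

\section{Finite total curvature}

By an \emph{annular end} we mean a closed subsurface $E\cong S^1\times[0,\infty)$ with real-analytic boundary. We may replace $E$ by a smaller one at any time.

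\subsection{A barrier between two ends}

\begin{proposition}\label{prop-barrier}
Let $\Sigma$ be as in Theorem~\ref{thm-A}, and let $E$ be an annular end. After a rotation of $\R^3$, and possibly the isometry $X\mapsto-X$,
\begin{equation}\label{eq-lower}
b+\eps|w|\ \text{ is bounded below on $E$, for every }\eps>0 .
\end{equation}
\end{proposition}
\begin{proof}
Place $\Sigma$ in a slice, and choose $r_0$ with $\partial E\subset\{|x|<r_0\}$. Apply Proposition~\ref{prop-sep} to $V_0=E$ and $V_1=\Sigma\setminus E$ in the shells $\{r_0<|x|<j\}$. Since $\Sigma$ has another end, both $V_0$ and $V_1$ meet every sphere $|x|=r$ in the shell. Hence so does the resulting surface $S_j$.

On compact sets, the $S_j$ have bounded area. By Corollary~\ref{cor-sheet} they are locally graphs of small slope over discs of fixed size, and these graphs solve the elliptic equation $\theta=0$. So a subsequence converges smoothly, as a sequence of immersions, to an unbounded weakly stable MOTS $S$, properly immersed in $\{|x|>r_0\}$.

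The surface $S$ has no closed component. Indeed, on such a component \eqref{eq-energy} would make $n$ constant, and $w_n$ would be a local diffeomorphism to $\C$. So for a generic $r_1>r_0$, the part $S\cap\{|x|\ge r_1\}$ has a noncompact component, which is complete with compact boundary.

A complete surface satisfying \eqref{eq-stable} outside a compact set has finitely many ends, each conformally a punctured disc \cite{FC}, \cite[Theorem 1.1]{BC}. Fix such an end $S'$. By \eqref{eq-energy} and a logarithmic cutoff, $n$ has finite energy near the puncture, so it extends across the puncture. Rotate so that its value there is $\e$. Then $|db|=o(1)|dw|$ on $S'$. After shrinking $S'$, the map $w$ is a local diffeomorphism and $|dw|$ is complete. Apply Lemma~\ref{lem-oss} to $dw$, in the complex structure induced by $w$. It shows that $w$ has a pole. So the end is a finite covering of a region $\{|w|\ge R_0\}$, and on it
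\[
|b|\le\beta(|w|)-1
\]
for a continuous increasing function $\beta$ with $\beta(r)=o(r)$.

Shrink $E$ so that it misses the compact set $\{|w|\le R_0,\ |b|\le\beta(R_0)\}$, and put $\beta(r)=\beta(R_0)$ for $r<R_0$. Suppose that $E$ contains a point with $b<-\beta(|w|)$ and a point with $b>\beta(|w|)$. Join them by a path in $E$, lying in $\{|w|<R\}$ say. For large $j$, the surface $S_j$ contains a finite covering of $\{R_0\le|w|\le R\}$ on which $|b|<\beta(|w|)$. The path goes from below all its sheets to above all of them, and it avoids the compact set containing the inner boundary. So it meets $S_j$, although $S_j\cap E=\emptyset$. Thus $b\ge-\beta(|w|)$ on $E$, or $-b\ge-\beta(|w|)$ on $E$.
\end{proof}

\subsection{Annular ends above a sublinear graph}

\begin{theorem}\label{thm-end}
Let $E$ be a properly embedded stationary annular end in a slice, satisfying \eqref{eq-lower}. Then $E$ is conformally a punctured disc, and $\partial X$ is meromorphic at the puncture.
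\end{theorem}
\begin{proof}
For $v\in\C$, let $y(v)$ be the point of the slice with $w=v$ and $b=0$.

{\bf Step 1: contact points in every direction.} We claim that for each $\delta>0$ and all large $R$, the end contains a point with $|w|=R$ and $b<\delta R$.

Suppose this fails for a sequence $R_j\to\infty$. The function $b-\delta|w|$ is superharmonic, and it attains its minimum on $E\cap\{|w|\le R_j\}$ by \eqref{eq-lower}. So it is bounded below on $E$. Hence $b\to+\infty$, and all coordinates are $O(b)$. An annulus carrying a harmonic function which tends to $+\infty$ is a punctured disc, on which this function is $O(\log|z|)$ as $z\to\infty$. So $X=X_0\log|z|+O(1)$ with a real vector $X_0\ne0$. Conformality forces $\langle X_0,X_0\rangle=0$. This contradicts uniform acausality and proves the claim.

Every subsequential limit of the sets $R^{-1}E$, as $R\to\infty$, thus lies in $\{b\ge0\}$ and contains a point with $|w|=1$ and $b=0$. By Lemma~\ref{lem-strong} it contains $(\C\setminus\{0\})\times\{0\}$. Therefore
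\begin{equation}\label{eq-dense}
\operatorname{dist}(y(v),E)=o(|v|)\qquad(v\to\infty).
\end{equation}

Let $L$ be given by Theorem~\ref{thm-contact}, and let $p_v\in E$ minimize $b+|w-v|/L$. The minimum exists by \eqref{eq-lower}, and \eqref{eq-lower} and \eqref{eq-dense} give $|p_v-y(v)|=o(|v|)$. By the triangle inequality,
\[
b\ge\Psi_v(w):=b(p_v)-|w-w(p_v)|/L\qquad\text{on }E .
\]
If $|v-v'|=1$ and $|v|$ is large, Theorem~\ref{thm-contact} applies with $\Psi=\max\{\Psi_v,\Psi_{v'}\}$. So $p_v$ and $p_{v'}$ are joined by a path in $E$ which stays within distance $o(|v|)$ of $y(v)$.

{\bf Step 2: the lowest sheet covers the end.} For large $|v|$, consider a ball of radius $o(|v|)$ about $y(v)$. We claim that every simple closed curve of $E$ in this ball bounds a disc in $E$.

Otherwise we get essential curves for a sequence $v_j\to\infty$. Together with $\partial E$ they bound compact annuli which exhaust $E$. By the maximum principle, $\re(w\bar v_j)/|v_j|$ is bounded below on these annuli, uniformly in $j$. In the limit, a nonzero real linear function of $w$ is bounded below on $E$, contrary to \eqref{eq-dense}. This proves the claim. By the convex hull property the disc lies in the ball. So each component of the part of $E$ in the ball is simply connected.

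Tile $\C$ by equilateral triangles of side $1$, and let $\mathcal A$ be the closed exterior of a large hexagon made of tiles. Send each vertex $v$ to $p_v$ and each edge to a path from Step~1, and fill in each triangle by the claim. We obtain a proper continuous map
\begin{equation}\label{eq-f}
f:\mathcal A\to E,\qquad|f(v)-y(v)|=o(|v|).
\end{equation}

The local degree of $f$ is constant on the unbounded component $E^*$ of $E\setminus(f(\partial\mathcal A)\cup\partial E)$. Let $v$ be a regular value of $w|_E$ with $|v|$ large. By \eqref{eq-f}, the map $w\circ f$ has degree $1$ at $v$. This degree is a signed sum of the local degrees of $f$ at the finitely many points of $f(\mathcal A)\cap w^{-1}(v)$, and these points lie in $E^*$. So the degree of $f$ on $E^*$ is not zero, and
\begin{equation}\label{eq-onto}
f(\mathcal A)\supset E^* .
\end{equation}
In particular $b=o(|w|)$ and $|x|\le C|w|$ on $E$ near infinity.

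{\bf Step 3: level sets of the null coordinates.} Every tangent plane contains a unit vector annihilated by $dx_2$, so $|\nabla x_1|^2+|\nabla b|^2\ge c$. Hence
\[
\Theta=x_2^2-\kappa(x_1^2+b^2)
\]
is superharmonic for some $\kappa=\kappa(\lambda)$. Fix $\delta\in(0,\frac1{10})$ so small that $\Theta\ge|w|^2/2$ wherever $|x_1|+|b|\le4\delta|w|$.

Let $m\in S^2$ be close to $\e$, with $m\ne\e$. Rotate the $w$-plane so that $m=(\sin s,0,\cos s)$, and put
\[
u=\frac{b_m}{\sin s}=x_1+\frac{(\cos s-1)x_3+b}{\sin s}.
\]
If $s$ is small enough, depending only on $\lambda$, then $|u-x_1|\le\delta|w|$ near infinity. We claim that for each $\tau\in\R$, all components of $\{u>\tau\}$ but one meet $\partial E$.

For large $R$, the image under $f$ of $\{\re v\ge2\delta|v|,\ |v|\ge R\}$ lies in one component $H^*(\tau)$ of $\{u>\tau\}$. Let $H$ be another component. By \eqref{eq-f} and \eqref{eq-onto}, $x_1\le3\delta|w|$ on $H$ near infinity. Also $x_1\ge-2\delta|w|$ there, since $u>\tau$. So $\Theta\ge|w|^2/2$ on $H$ near infinity, and $\Theta+\Theta_0\ge0$ on $\overline H$ for some constant $\Theta_0$. If $H$ missed $\partial E$, the maximum principle would give $u-\tau\le\eps(\Theta+\Theta_0)$ on $H$ for every $\eps>0$. This is absurd, and the claim follows. The same holds for $\{u<\tau\}$.

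{\bf Step 4: $u$ has finitely many critical points.} Let $\mathcal M$ consist of a symbol $*$ and the finitely many local maxima of $u|_{\partial E}$. (If $u|_{\partial E}$ is constant, take one point of $\partial E$ instead.) Regard $*$ as lying in $H^*(\tau)$. By Step~3, each component of $\{u>\tau\}$ contains an element of $\mathcal M$.

At an interior critical point with value $\tau$, at least four sectors meet, and $u-\tau$ alternates in sign on them. Since $E$ is planar, either two positive sectors lie in different components of $\{u>\tau\}$, or two negative sectors lie in different components of $\{u<\tau\}$. In the first case, $\tau$ is the supremum of the levels $\tau'$ for which a certain pair of elements of $\mathcal M$ lies in one component of $\{u>\tau'\}$. The second case is symmetric. So there are finitely many critical values.

Each level set of $u$ is a planar graph with finitely many complementary components, whose interior vertices have degree at least $4$. By Euler's formula it has finitely many such vertices.

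{\bf Step 5: conclusion.} The surface $E$ has two null Gauss maps $n^\pm:E\to S^2$, each holomorphic or antiholomorphic. A point $p$ is critical for $b_m$ exactly when $m\in\{n^+(p),n^-(p)\}$. By Step~4, each $m$ in some open set has only finitely many preimages under $n^+$ and $n^-$ in the interior of $E$.

The total number of these preimages is lower semicontinuous in $m$, since nonconstant holomorphic maps are open. By Baire's theorem it is bounded on a smaller open set. Let $m_0$ be a point where it is maximal on that set. Then all preimages of values near $m_0$ lie in a compact set. So $n^\pm$ stay away from $m_0$ near infinity.

The tangent planes of $E$ lie in a compact set of spacelike planes. It follows that $|\nabla b_{m_0}|$ is bounded away from zero near infinity. Thus $\omega=\partial b_{m_0}$ has no zeros there, and $|\omega|$ is comparable to $ds$. By Lemma~\ref{lem-oss}, $E$ is a punctured disc and $\omega$ has a pole. Finally, $\partial X/\omega$ is bounded and holomorphic, so $\partial X$ is meromorphic.
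\end{proof}

\subsection{The shape of the ends}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
By Proposition~\ref{prop-barrier} and Theorem~\ref{thm-end}, each annular end is a punctured disc on which $\partial X$ has a pole at $z=\infty$. A simple pole is excluded as in Step~1 above. So $X=\re(X_0z^d)+o(|z|^d)$ with $d\ge1$. By uniform acausality, $\re X_0$ and $\operatorname{Im}X_0$ span a spacelike plane. Make this the $w$-plane by a Lorentz transformation.

The end is then a $d$-sheeted graph over an exterior domain. If $d>1$, the values of $x_3$ on two sheets agree somewhere over each large circle, by the intermediate value theorem. This contradicts the injectivity of $x$ on $\Sigma$. So $d=1$.

Orient the end so that $F'$ has a nonzero limit. Then $A',B'=O(1/z)$, so $G'=O(z^{-2})$ by \eqref{eq-W}. Hence $G$ and $F=w-\overline G$ are single-valued. Taking $F$ as the coordinate, we obtain
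\begin{equation}\label{eq-end}
w=z+\overline{G},\quad G=O(1/z),\quad A=\alpha\log z+O(1),\quad B=\beta\log z+O(1),
\end{equation}
with real $\alpha,\beta$. The end is a graph with gradient $O(1/|w|)$ and
\begin{equation}\label{eq-graph}
(a,b)=(\alpha,\beta)\log|w|+(a^0,b^0)+O(1/|w|).
\end{equation}
Its Gaussian and normal curvatures are $O(|w|^{-4})$, so its total curvature is finite.

Suppose two annular ends have different limit planes $P_1,P_2$. Every vector of $P_1+P_2$ is a limit of rescaled chords. So $P_1+P_2$ is spacelike, hence $3$-dimensional, and $x$ maps it isomorphically to $\R^3$. The projections of the rescaled ends converge smoothly, away from the origin, to two transverse planes. This again contradicts the injectivity of $x$. So all limit planes agree.

If $\Sigma$ has finite topology, all its ends have the form \eqref{eq-end}. It is orientable, because $x(\Sigma)$ is properly embedded in $\R^3$. The Gauss--Bonnet theorem gives $\int K\,dA=2\pi(2-2g-2r)$.
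\end{proof}

\begin{remark}
For $\Sigma\subset\R^3$ one takes $N=\R^3$, and the MOTS are stable minimal surfaces. Sections~4 and~5 then prove Collin's theorem without an analysis of multi-valued graphs.
\end{remark}

\section{Uniqueness of the catenoid}

Let $M$ be a compact Riemann surface with finitely many punctures. Call a weakly conformal harmonic map $X:M\to\R^4_1$ \emph{horizontal} if each end has the form \eqref{eq-end} in a holomorphic or antiholomorphic coordinate. Index the constants in \eqref{eq-graph} by the ends, and put
\[
Z(p,q)=\langle X(p)-X(q),X(p)-X(q)\rangle .
\]
We consider three conditions:
\begin{itemize}
\item[(i)] the induced metric is positive definite;
\item[(ii)] $Z(p,q)>0$ for $p\ne q$;
\item[(iii)] for any two ends $i\ne j$, either $(\alpha_i-\alpha_j)(\beta_i-\beta_j)>0$, or $(\alpha_i,\beta_i)=(\alpha_j,\beta_j)$ and $(a_i^0-a_j^0)(b_i^0-b_j^0)>0$.
\end{itemize}

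\subsection{Openness and a maximum principle}

\begin{lemma}\label{lem-open}
Let $X_s$ be a family of horizontal maps whose meromorphic differentials depend continuously on $s$. Suppose that $X_{s_0}$ satisfies {\rm(i)--(iii)}, and that ends with equal $(\alpha,\beta)$ at $s_0$ have equal $(\alpha,\beta)$ for all $s$. Then for $s$ near $s_0$, the map $X_s$ satisfies {\rm(i)--(iii)} and is a proper, uniformly acausal embedding.
\end{lemma}
\begin{proof}
Conditions (i) and (iii) clearly persist, and horizontal maps are proper. Let $s_k\to s_0$ and $p_k\ne q_k$. It suffices to show that, along a subsequence, the chords $X_{s_k}(p_k)-X_{s_k}(q_k)$ are nonzero and their directions converge to a spacelike direction.

If both points converge in $M$, this follows from (i) or (ii). If only one diverges, or both tend to the same end, the limit direction lies in the $w$-plane. Suppose they tend to different ends. Then the chord is the sum of its $w$-component $\delta w$, the difference of the two graphs over $w(p_k)$, and an error $o(|\delta w|)$. The first two terms are orthogonal, and the second is uniformly spacelike by (iii).
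\end{proof}

The next lemma treats contact at a finite point and at infinity together.

\begin{lemma}\label{lem-max}
Consider two pieces of stationary surfaces
\[
w=z+\overline{G_i},\qquad a=\re A_i,\qquad b=\re B_i\qquad(i=1,2).
\]
Assume that they are either defined near $z_0=0$, with $G_i(0)=A_i'(0)=0$, or of the form \eqref{eq-end} near $z_0=\infty$. Suppose that $A_1-A_2\to0$ and $B_1-B_2\to\delta\in\R$ as $z\to z_0$.

(1) If $\delta\ne0$ and $Z\ge0$ between the pieces, then $a$ is constant on one of them.

(2) Suppose that $\delta=0$ and $B_i'\to0$. If neither $a_1-a_2$ nor $b_1-b_2$, taken at equal $w$, changes sign, then the pieces coincide.
\end{lemma}
\begin{proof}
The functions $P=A_1-A_2$ and $Q=B_1-B_2-\delta$ are holomorphic and vanish at $z_0$. By \eqref{eq-W},
\[
4(G_1-G_2)'=-P'B_1'-A_2'Q' .
\]
Comparing orders at $z_0$ gives $G_1-G_2=O(|PB_1'|+|A_2'Q|)$. Let $z'$ be the point with $w_2(z')=w_1(z)$. Then $|z'-z|\le2|G_1-G_2|(z)=o(|z|)$, and so
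\begin{equation}\label{eq-diff}
a_1(z)-a_2(z')=\re P+o(|P|)+O(|A_2'|^2|Q|).
\end{equation}

In case (2) we get in the same way $b_1(z)-b_2(z')=\re Q+o(|P|+|Q|)$. Unless $P\equiv Q\equiv0$, the one of lower order makes the corresponding difference change sign. So $P\equiv Q\equiv0$, and then $G_1\equiv G_2$.

In case (1) we may assume $\delta>0$. Fix a small $\eta>0$ and put $z''=z'+\eta\overline{A_2'(z)}$. Let $z\to z_0$ along a curve on which $P$ is real and nonpositive. By \eqref{eq-diff},
\[
a_1(z)-a_2(z'')\le-\tfrac12\eta|A_2'(z)|^2 .
\]
Also $|w_1(z)-w_2(z'')|\le2\eta|A_2'(z)|$ and $b_1(z)-b_2(z'')\to\delta$. Hence $Z\le(4\eta^2-\frac14\eta\delta)|A_2'(z)|^2$ for this pair. For small $\eta$ this forces $A_2'\equiv0$.
\end{proof}

\subsection{The L\'opez--Ros deformation}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
By Theorem~\ref{thm-A}, we may assume that $\Sigma$ is the image of a horizontal map $X:M\to\R^4_1$ with $r\ge2$ ends. It satisfies (i) and (ii). By uniform acausality, the differences $a_i-a_j$ and $b_i-b_j$ of two ends have the same sign and comparable size. So (iii) can fail only if both tend to zero, and Lemma~\ref{lem-max}(2) excludes this.

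A hyperplane containing $\Sigma$ contains the directions of the $w$-plane. It also contains the spacelike vector joining two ends over the same $w$. Therefore
\begin{equation}\label{eq-hyp}
\text{every hyperplane containing $\Sigma$ is spacelike.}
\end{equation}
By the theorems of Schoen and L\'opez--Ros, it suffices to show that $\Sigma$ lies in a hyperplane.

Suppose $r=2$. By the residue theorem, $\alpha_1+\alpha_2=\beta_1+\beta_2=0$. So a nontrivial linear combination of $a$ and $b$ is bounded and harmonic, hence constant.

Now suppose the genus is zero. By \eqref{eq-end}, $w=F+\overline G$ with rational functions $F,G$. For $s>0$ define $X_s$ by
\[
w=sF+s^{-1}\overline G,\qquad a=\re A,\qquad b=\re B .
\]
These maps are horizontal, their constants $\alpha_j,\beta_j$ do not depend on $s$, and $\partial X_s$ has no zeros. A hyperplane containing $X_s(M)$ is given by an equation in $a$ and $b$, so it also contains $\Sigma$. By \eqref{eq-hyp}, no $X_s$ lies in a null hyperplane.

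Let $I$ be the set of $s$ for which $X_s$ satisfies (i)--(iii). It contains $1$ and is open by Lemma~\ref{lem-open}. To see that it is closed, let $s_k\in I$ tend to $s>0$. Then $Z\ge0$ for $X_s$.

{\bf Step 1: $X_s$ has no singular point.} At a point where the metric vanishes, $\partial X_s$ is a multiple of a real null vector. After a Lorentz transformation and a change of coordinate, the data near this point are
\[
A=z,\qquad F'=\phi,\qquad G'=\psi,\qquad B'=-4\phi\psi,\qquad\phi(0)=\psi(0)=0 .
\]
Neither $\phi$ nor $\psi$ vanishes identically, since $X_s$ lies in no null hyperplane. If their orders at $0$ differ, then $\phi-\bar\psi$ has an isolated zero of nonzero index. Such a zero persists for $X_{s_k}$, contrary to (i).

If both have order $m$, put $\zeta=\exp(2\pi i/(m+1))$. The values of $w$ at $z$ and $\zeta z$ differ by $O(|z|^{m+2})$. Hence, for some $\gamma\ne0$,
\[
Z(z,\zeta z)=\re\big((1-\zeta)z\big)\,\re\big(\gamma(1-\zeta^{-1})z^{2m+1}\big)+O(|z|^{2m+3}).
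\]
The leading term is not identically zero and has mean zero on circles. So $Z$ takes negative values, a contradiction.

{\bf Step 2: interior contact.} Suppose $Z(p,q)=0$ with $p\ne q$, and put $D=X_s(p)-X_s(q)$.

If $D\ne0$, then $D$ is null. Since $Z$ has a minimum at $(p,q)$, the vector $D$ is normal to both tangent planes. Choose null coordinates with $a=\langle X,D\rangle$. Then $A'=0$ at both points, so $F'G'=0$ there. Orient each piece so that $G'=0$ at the point, and use $F$ as the coordinate. Lemma~\ref{lem-max}(1) shows that $a$ is constant, which is impossible.

So $D=0$. The sum of the two tangent planes contains no timelike vector. If the planes differ, their sum is $3$-dimensional and $x$ maps it isomorphically to $\R^3$. Then the projected pieces cross transversally. This persists for $X_{s_k}$ and contradicts (ii).

Thus the tangent planes agree, and we choose coordinates in which they are the $w$-plane. For $X_{s_k}$, the differences of $a$ and of $b$ at equal $w$ never vanish, by (ii). So they do not change sign for $X_s$. By Lemma~\ref{lem-max}(2), the two pieces coincide.

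{\bf Step 3: contact at infinity.} If (iii) fails for two ends of $X_s$, then these ends have equal $(\alpha,\beta)$, and $a_i^0=a_j^0$ or $b_i^0=b_j^0$. If exactly one of these equalities holds, Lemma~\ref{lem-max}(1) shows that $a$ or $b$ is constant, which is impossible. If both hold, the ends coincide by Lemma~\ref{lem-max}(2), as in Step~2.

{\bf Step 4: $X_s$ is injective.} By Steps 1--3, $X_s$ is a covering of a properly embedded surface on which $x$ is injective. This surface is therefore orientable. Each end of $X_s$ is a graph, so the covering extends to an unbranched covering of a closed orientable surface by the sphere. Such a covering is trivial. Hence no two pieces or ends coincide, and $s\in I$.

We conclude that $I=(0,\infty)$. At a point where $A'B'\ne0$, \eqref{eq-W} gives
\[
\min_{s>0}\Big(s^2|F'|^2+s^{-2}|G'|^2+\tfrac12\re(A'\overline{B'})\Big)=\tfrac12\Big(|A'B'|+\re(A'\overline{B'})\Big),
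\]
and this is positive by (i). So the rational function $A'/B'$ takes no negative value outside a finite set, and it is therefore a constant $\kappa$. The residues of $dA$ and $dB$ are real. Those of $dB$ do not all vanish, since $b$ is not constant. So $\kappa$ is real, and $a-\kappa b$ is constant on $\Sigma$.
\end{proof}

\section{Examples}

The first example answers \cite[Problem 2]{LMWW} in the negative for surfaces that are merely embedded. It is a transcendental variant of the graphs over a punctured timelike plane in \cite[\S6]{LMWW}.

\begin{example}[An embedded annulus of infinite total curvature]\label{exa-counter}
On $\C\setminus\{0\}$ take
\[
A=2z,\qquad B=2iz,\qquad F'=z^2\exp(z^2),\qquad G'=-iz^{-2}\exp(-z^2).
\]
This is a complete, properly embedded stationary annulus with $\int K\,dA=-\infty$.
\end{example}

Indeed, $F'$ and $G'$ are even, so there are no periods. The relation \eqref{eq-W} holds, and
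\[
ds^2=\big(|F'|^2+|F'|^{-2}\big)|dz|^2
\]
is complete. The coordinates $(a,b)$ determine $z$, so the map is injective. It is proper, because $(a,b)\to\infty$ as $z\to\infty$ and $G$ has a pole at $0$. Finally, $-2K\,dA$ is the pull-back of the spherical area form by the transcendental function $(F')^2$.

The tangent planes of this surface stay in a compact set of spacelike planes, since $A'$ and $B'$ are bounded and $ds^2\ge2|dz|^2$. So Theorem~\ref{thm-A} needs the condition on chords, and not only its infinitesimal version.

\begin{example}[Lorentzian Costa tori]\label{exa-costa}
Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z+i\mathbb Z$, so that $\wp'^2=4\wp(\wp^2-e_1^2)$ with $e_1=\wp(\frac12)$. For $\kappa^2<2\pi$ put $\mu=e_1\sqrt{2\pi-\kappa^2}$. On the torus punctured at $0,\frac12,\frac i2$, take
\[
F'=\wp,\qquad G'=\frac{\kappa^2\wp^2-\mu^2}{\wp^2-e_1^2},\qquad
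x_3=\frac{\mu}{2e_1}\log\left|\frac{\wp-e_1}{\wp+e_1}\right|,\qquad
t=\frac\kappa2\log|\wp^2-e_1^2| .
\]
For small $\kappa\ne0$, this is a properly embedded, uniformly acausal stationary surface of genus one with three ends which lies in no hyperplane.
\end{example}

To verify this, note that
\[
A'=\frac{\wp'(\mu+\kappa\wp)}{\wp^2-e_1^2},\qquad B'=\frac{\wp'(\mu-\kappa\wp)}{\wp^2-e_1^2},
\]
so \eqref{eq-W} holds. The forms $dF$ and $dG$ have no residues. The period of $\wp\,dz$ along a lattice vector $\omega$ is $-\pi\bar\omega$. The identity
\[
\frac{4e_1^3}{\wp^2-e_1^2}=\wp\big(z-\tfrac12\big)-\wp\big(z-\tfrac i2\big)-2e_1
\]
shows that the period of $dG$ is $\frac12(\kappa^2+\mu^2/e_1^2)\,\omega=\pi\omega$. So $w=F+\overline G$ is single-valued, and for small $\kappa$ we have a continuous family of horizontal maps.

For $\kappa=0$ this is Costa's minimal surface, which is embedded by \cite{HM85}. Its three ends have the distinct growth rates $0$ and $\pm\sqrt{2\pi}$. So (i)--(iii) hold, and Lemma~\ref{lem-open} applies. A hyperplane containing the surface would give an affine relation between $x_3$ and $t$, and there is none for $\kappa\ne0$.

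\section{Open problems}

Our barrier requires a second end. In $\R^3$, the simply connected case is the theorem of Meeks and Rosenberg \cite{MR05}.

\begin{problem}
Is every properly embedded, simply connected, uniformly acausal stationary surface a plane or a helicoid in a spacelike hyperplane?
\end{problem}

Uniformity is used throughout Sections~2--5, and we do not know whether Theorem~\ref{thm-A} needs it.

\begin{problem}
Does Theorem~\ref{thm-A} hold for complete, properly embedded stationary surfaces all of whose chords are spacelike?
\end{problem}

Example~\ref{exa-costa} shows that the time direction adds deformations to an embedded minimal surface. It may also allow new topological types.

\begin{problem}
Which pairs $(g,r)$ occur in Theorem~\ref{thm-A}? In particular, does the bound $r\le g+2$, conjectured by Hoffman and Meeks in $\R^3$, hold for uniformly acausal stationary surfaces?
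\end{problem}

\end{document}
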